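\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Universal State Transfer in Complex Unit Gain Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with Hermitian adjacency matrix $H$ has universal perfect state transfer if the quantum walk $\exp(-\ii tH)$ carries each vertex to each other vertex at some time. Acuaviva et al.\ \cite{ACE} proved that, among oriented graphs, only $K_2$ and $K_3$ have this property. We replace their weights $\pm\ii$ by arbitrary complex numbers of modulus one, called gains, and obtain the following.
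\begin{itemize}
\item If the gains are roots of unity of any orders, or if merely the eigenvalues are algebraic integers, then the oriented $K_2$ and $K_3$ remain the only examples up to switching.
\item With arbitrary gains, a circulant with universal perfect state transfer has at most three vertices, and we list all such circulants. This settles Conjecture~1 of Connelly et al.\ \cite{CGKST}: it is true from four vertices on, but there are infinitely many further triangles.
\item With arbitrary gains and no symmetry assumption, there is no example on $n\ge4$ vertices if $n$ is a prime power, or if $n$ is odd and has a prime factor larger than $\sqrt n$. These orders have positive density. Along the way we show that every Hermitian graph of prime order with universal perfect state transfer is a circulant up to switching.
\end{itemize}
\end{abstract}

\section{Introduction}

A Hermitian matrix $H$ indexed by the vertices of a graph generates the continuous-time quantum walk $U(t)=\exp(-\ii tH)$. Bose \cite{Bose} proposed such walks as a way to move a quantum state through a spin network. The transport from $a$ to $b$ is lossless when $|U(t)_{b,a}|=1$ for some $t>0$, and this is called \emph{perfect state transfer}. When $H$ is real, a vertex has at most one partner (Kay \cite{Kay}). Complex weights allow the opposite extreme, introduced by Cameron et al.\ \cite{CFG}: \emph{universal} perfect state transfer, which takes place from every vertex to every other vertex.

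With unrestricted weights there are examples of every order \cite{CFG,CGKST}. The interesting case is that of \emph{unit gain graphs}, where $H$ has zero diagonal and its nonzero entries, the \emph{gains}, have modulus one. Here all couplings have the same strength and only their phases may be chosen. Acuaviva et al.\ \cite{ACE} solved the case of oriented graphs, whose gains are $\pm\ii$. They bounded the order by eleven and eliminated the orders from four to eleven by computation, which leaves $K_2$ and $K_3$. Transfer within a proper subset of the vertices was studied by Godsil and Lato \cite{GL} and by Chan et al.\ \cite{CPRS}. Recently Song \cite{Song} determined the possible transfer times for the gains $1,\pm\ii$ and showed that such subsets can be arbitrarily large. These works rely on the entries of $H$ lying in a quadratic field.

Our first result needs no bound on the field. We show that the classification in \cite{ACE} holds, up to switching, for every unit gain graph whose eigenvalues are algebraic integers (Theorem~\ref{Thm:Integral}). This covers mixed graphs and, more generally, all gains that are roots of unity. The proof involves no search.

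For arbitrary gains, Connelly et al.\ \cite{CGKST} conjectured that $K_2$ and the oriented triangle are still the only examples, and they stated the case of circulants as their Conjecture~1. We determine all unit gain circulants with universal perfect state transfer (Theorem~\ref{Thm:Circulant}). None has more than three vertices, but infinitely many inequivalent triangles occur. The general conjecture should therefore be read as saying that the order is at most three.

We prove this general form for all prime power orders (Theorem~\ref{Thm:PrimePower}). We also prove it for all orders $m\ell$, where $\ell\ge5$ is a prime larger than $m$ and $m$ is odd or a power of two (Theorem~\ref{Thm:LargePrime}). The conjecture for the remaining orders is not resolved here. One step of the proof applies to arbitrary weights. Connelly et al.\ constructed non-circulant Hermitian graphs of composite order with universal perfect state transfer, and we show that there are none of prime order (Theorem~\ref{Thm:Descent}).

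Our approach is to regard the eigenvalues and the transfer times as a spectral pair, in the sense of Fuglede's conjecture. By a theorem of Fu and Song \cite{FS}, such a pair is described by roots of unity. We then compare the $p$-adic valuations of the entries of $H$.

\section{Preliminary}

All graphs have $n\ge2$ vertices. A \emph{Hermitian graph} is given by an arbitrary Hermitian matrix $H$. Two Hermitian graphs are \emph{switching equivalent} if their matrices are conjugate by a unitary monomial matrix. Switching preserves universal perfect state transfer and the class of unit gain graphs. A graph with universal perfect state transfer is clearly connected. We use the following necessary conditions.

\begin{theorem}[Cameron et al.\ \cite{CFG}; see also {\cite[Section~3.1]{ACE}}]
\label{Thm:CFG}
Suppose a Hermitian graph has universal perfect state transfer. Then its eigenvalues are simple, and all entries of its unit eigenvectors have modulus $1/\sqrt n$. For each vertex $a$ there is $\tau>0$ with $|U(\tau)_{a,a}|=1$.
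\end{theorem}

Let $\Lambda$ be a set of $n$ integers and let $Z$ be a set of $n$ complex numbers of modulus one. Put
\[
f(t)=\sum_{\lambda\in\Lambda}t^\lambda,\qquad P=\big(z^\lambda\big)_{z\in Z,\ \lambda\in\Lambda}.
\]
A \emph{quotient} of $Z$ is a number $y/z$ with $y,z\in Z$ distinct. We call $(\Lambda,Z)$ a \emph{spectral pair} if $f$ vanishes at every quotient, or equivalently if $PP^*=nI$. For a spectral pair and $|x|=1$, define
\[
M=M(\Lambda,Z)=\tfrac1nP\diag(\lambda)P^*,\qquad W(x)=\tfrac1nP\diag(x^\lambda)P^*.
\]
Then $W(x)$ is unitary, $W(xx')=W(x)W(x')$, and
\begin{equation}
\label{Eqn:Entries}
M_{y,z}=\frac{\omega f'(\omega)}{n},\qquad W(x)_{y,z}=\frac{f(x\omega)}{n},\qquad\text{where }\omega=y/z.
\end{equation}
The next lemma restates the canonical form of Connelly et al.\ \cite{CGKST}.

\begin{lemma}
\label{Lem:Normal}
For every spectral pair, $M(\Lambda,Z)$ has universal perfect state transfer. Conversely, a Hermitian graph with universal perfect state transfer is switching equivalent to
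\[
\alpha I+\beta M(\Lambda,Z),
\]
where $\alpha$ is real, $\beta>0$, and $(\Lambda,Z)$ is a spectral pair with $\min\Lambda=0$, $\gcd\Lambda=1$ and $1\in Z$.
\end{lemma}
\begin{proof}
We have $\exp(-\ii tM)=W(e^{-\ii t})$, and its $(y,z)$-entry is $1$ when $e^{\ii t}=y/z$.

For the converse, Theorem~\ref{Thm:CFG} shows that $e^{-\ii\tau\theta}$ is the same for all eigenvalues $\theta$. So the differences of the eigenvalues generate a group $\beta\ZZ$ with $\beta>0$, and the spectrum is $\alpha+\beta\Lambda$ with $\min\Lambda=0$ and $\gcd\Lambda=1$. Fix a vertex $o$, and let $u_\lambda$ be the unit eigenvector for $\alpha+\beta\lambda$ with $u_\lambda(o)=1/\sqrt n$. For each vertex $a$ choose $t_a$ with $U(t_a)e_o=\gamma_ae_a$, taking $t_o=0$. The inner product of this equation with $u_\lambda$ gives
\begin{equation}
\label{Eqn:Eigenvector}
u_\lambda(a)=\frac{\gamma_ae^{\ii\alpha t_a}}{\sqrt n}\,z_a^\lambda,\qquad z_a=e^{\ii\beta t_a}.
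\end{equation}
Now switch by $\diag(\gamma_ae^{\ii\alpha t_a})$ and let $Z=\{z_a\}$.
\end{proof}

The following theorem is due to Fu and Song. For completeness we give a short proof. It follows their plan of combining Galois conjugation, a positive definite kernel and Kronecker's theorem.

\begin{theorem}[Fu and Song \cite{FS}]
\label{Thm:FS}
If $(\Lambda,Z)$ is a spectral pair and $1\in Z$, then $Z$ consists of roots of unity.
\end{theorem}
\begin{proof}
Each $z\ne1$ in $Z$ is a root of $f$, hence an algebraic integer. The identities $PP^*=P^*P=nI$ say that $f$ vanishes at the quotients and that $\sum_zz^{\lambda-\lambda'}=0$ for distinct $\lambda,\lambda'\in\Lambda$. Both statements also hold for $\sigma(Z)$, for any automorphism $\sigma$ of $\overline{\QQ}$.

Let $Y$ be the set of elements of least modulus in $\sigma(Z)$, and suppose $Y\neq\sigma(Z)$. Let $\Omega$ be the multiset of numbers $y/z$ with $y\in Y$ and $z\in\sigma(Z)\setminus Y$. For $d=\lambda-\lambda'\ne0$, the sum
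\[
\sum_{\omega\in\Omega}\omega^d=-\Big(\sum_{y\in Y}y^d\Big)\Big(\sum_{y\in Y}y^{-d}\Big)
\]
is unchanged when $d$ is replaced by $-d$. Hence
\[
\sum_{\omega\in\Omega}\ \sum_{\lambda,\lambda'}\omega^{|\lambda-\lambda'|}=\sum_{\omega\in\Omega}f(\omega)f(\omega^{-1})=0.
\]
Write $\omega=re^{\ii\phi}$, where $0<r<1$. The inner sum on the left has real part $\sum_{\lambda,\lambda'}r^{|\lambda-\lambda'|}e^{\ii\phi(\lambda-\lambda')}$. This is the Poisson integral of $|f|^2$ at $\omega$, so it is positive, a contradiction.

Thus all elements of $\sigma(Z)$ have the modulus of $\sigma(1)=1$. By Kronecker's theorem, an algebraic integer whose conjugates all have modulus one is a root of unity.
\end{proof}

Write $\mu_N$ for the group of $N$-th roots of unity. Whenever a graph $X$ has universal perfect state transfer, we use the notation of Lemma~\ref{Lem:Normal} and identify its vertices with $Z$. The group generated by $Z$ is some $\mu_N$, and we call $N$ the \emph{conductor} of $X$. Clearly $N\ge n$.

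\begin{lemma}
\label{Lem:c}
Let $X$ be a unit gain graph with universal perfect state transfer. Then $X$ is regular and $c=\beta^{-2}$ is rational. For distinct vertices $y$ and $z$, the number $|M_{y,z}|^2=|f'(y/z)|^2/n^2$ equals $c$ if they are adjacent, and $0$ otherwise.
\end{lemma}
\begin{proof}
Since $\Tr H=0$, we have $H=\beta(M-\bar\lambda I)$ after switching, where $\bar\lambda$ is the mean of $\Lambda$. The degree of $z$ is $(H^2)_{z,z}=\frac{\beta^2}{n}\sum_\lambda(\lambda-\bar\lambda)^2$. All claims follow.
\end{proof}

For a prime $p$, let $v_p$ be any extension to $\overline\QQ$ of the $p$-adic valuation, with $v_p(p)=1$. Then $\bar v_p(u)=v_p(\bar u)$ is another extension, and $v_p(|u|^2)=v_p(u)+\bar v_p(u)$. Every root of unity factors uniquely as $z=z_pz_{p'}$, where the order of $z_p$ is a power of $p$ and that of $z_{p'}$ is prime to $p$.

If $\xi$ has order $p^j>1$, then $v_p(1-\xi)=1/(p^{j-1}(p-1))>0$. So if $g$ is a Laurent polynomial with algebraic integer coefficients, then $v_p(g(\xi))=0$ if and only if $v_p(g(1))=0$. For the cyclotomic polynomials $\Phi_{p^h}(t)=(t^{p^h}-1)/(t^{p^{h-1}}-1)$, where $h\ge1$, we obtain
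\begin{equation}
\label{Eqn:Val}
v_p\big(\Phi_{p^j}'(\xi)\big)=j-\frac1{p-1},\qquad
v_p\big(\Phi_{p^h}(\xi)\big)=\begin{cases}1&\text{if }h>j,\\ p^{h-j}&\text{if }h<j.\end{cases}
\end{equation}

\begin{lemma}
\label{Lem:Cyclo}
Let $\xi$ have order $p^j>1$, let $\eta$ have order prime to $p$, and suppose $f(\xi\eta)=0$. Then $f(\eta t)=\Phi_{p^j}(t)g(t)$ for a Laurent polynomial $g$ over $\ZZ[\eta]$. Consequently,
\begin{enumerate}[i.]
\item $f(\xi'\eta)=0$ for every $\xi'$ of order $p^j$,
\item $f(\xi'\eta)=p\,g(\xi')$ for every $\xi'\in\mu_{p^{j-1}}$, and
\item $v_p(f'(\xi\eta))=j-\frac1{p-1}+v_p(g(\xi))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The polynomial $\Phi_{p^j}$ is monic and irreducible over $\QQ(\eta)$, and it takes the value $p$ on $\mu_{p^{j-1}}$. For (iii), differentiate and use Equation~(\ref{Eqn:Val}).
\end{proof}

\section{Unit gain graphs of small conductor}

The bound on the order in \cite{ACE} comes from a lower bound on the gaps between eigenvalues. We bound the conductor instead. Both classifications in this section rest on one lemma. Its factorization of $f$ is condition (T1) of Coven and Meyerowitz \cite{CM}.

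\begin{lemma}
\label{Lem:Small}
Let $X$ be a unit gain graph with universal perfect state transfer. If its conductor is $n$ or $2n$, then $n\le3$.
\end{lemma}
\begin{proof}
If $N=n$, then every $\omega\neq1$ in $\mu_N$ is a quotient. Suppose $N=2n$ and some $\omega\ne1$ in $\mu_N$ is not a quotient. Then $\omega Z=\mu_N\setminus Z$, so $\omega^2Z=Z$, and every even power of $\omega$ other than $1$ is a quotient. A root of odd order is an even power of itself, so $\omega$ has even order. If two roots have different orders, both powers of two, then one is an even power of the other. So all such $\omega$ of $2$-power order have the same order.

Let $p$ be a prime and suppose $r=v_p(n)\ge1$. By the previous paragraph there is a set $L$ of $r$ positive integers such that all roots of order $p^j$, for $j\in L$, are quotients. Here $L=\{1,\dots,r\}$ if $p$ is odd, and $L\subset\{1,\dots,r+1\}$ if $p=2$. Therefore
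\[
f=g\prod_{h\in L}\Phi_{p^h},\qquad g\in\ZZ[t],\qquad g(1)=n/p^r.
\]
Let $\xi$ have order $p^j$ with $j\in L$. Then $v_p(g(\xi))=0$, and Equation~(\ref{Eqn:Val}) determines the valuation of $f'(\xi)$. It is finite, and it is the same for $v_p$ and $\bar v_p$. By Lemma~\ref{Lem:c}, we get $c=|f'(\xi)|^2/n^2$ and
\begin{equation}
\label{Eqn:vc}
\tfrac12v_p(c)=j-1-\frac1{p-1}-\sum_{h\in L,\ h<j}\big(1-p^{h-j}\big)\qquad\text{for every }j\in L.
\end{equation}

Take the least element $j_1$ of $L$. As $v_p(c)$ is an integer, $p-1$ divides $2$. If $L$ had a second smallest element $j_2$, the right side of Equation~(\ref{Eqn:vc}) at $j_2$ would exceed its value at $j_1$ by $j_2-j_1-1+p^{j_1-j_2}>0$. Hence $p\in\{2,3\}$ and $r=1$, so $n$ divides $6$.

Suppose $n=6$. Taking $p=3$ gives $v_3(c)=-1$. Taking $p=2$ gives $c=|f'(\xi)|^2/36$ with $\xi\in\{-1,\ii\}$. Then $c$ is a sum of two rational squares, so $v_3(c)$ is even, a contradiction.
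\end{proof}

\subsection{Circulants}

Conjecture~1 of \cite{CGKST} asserts that, apart from $K_2$, the oriented triangle is the only unit gain circulant with universal perfect state transfer.

A unit gain triangle has characteristic polynomial $t^3-3t-2\operatorname{Re}\rho$, where $\rho=H_{1,2}H_{2,3}H_{3,1}$. Its switching class is determined by $\{\rho,\bar\rho\}$, and hence by its spectrum.

\begin{theorem}
\label{Thm:Circulant}
A unit gain circulant has universal perfect state transfer if and only if it is $K_2$, or it is a triangle with eigenvalues $\theta_1<\theta_2<\theta_3$ such that
\[
\frac{\theta_2-\theta_1}{\theta_3-\theta_2}=\frac{d_1}{d_2}
\]
for coprime positive integers $d_1\equiv d_2\pmod3$. Each such pair $(d_1,d_2)$ gives exactly one switching class.
\end{theorem}
\begin{proof}
Suppose the circulant has universal perfect state transfer. Its eigenvalues are simple, so each $u_\lambda$ is a multiple of a character of $\ZZ_n$. Since $u_\lambda(o)=1/\sqrt n$, the entries of $\sqrt n\,u_\lambda$ lie in $\mu_n$. Equation~(\ref{Eqn:Eigenvector}) gives $z_a^\lambda=u_\lambda(a)/u_0(a)\in\mu_n$ for all $\lambda\in\Lambda$. As $\gcd\Lambda=1$, we have $Z=\mu_n$, and Lemma~\ref{Lem:Small} gives $n\le3$.

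The case $n=2$ is immediate. For $n=3$, write $\Lambda=\{0,d_1,d_1+d_2\}$ with $d_1,d_2$ coprime. The pair $(\Lambda,\mu_3)$ is spectral exactly when $\Lambda$ is a complete residue system modulo $3$, that is, when $d_1\equiv d_2\pmod 3$.

For each such pair, $M$ is a Hermitian circulant of order three, so its off-diagonal entries have a common nonzero modulus. Subtracting its diagonal and rescaling gives a unit gain triangle with universal perfect state transfer. Finally, the ratio $d_1/d_2$ determines the spectrum of a unit gain triangle, because $\Tr H=0$ and $\Tr H^2=6$.
\end{proof}

\begin{example}
The pair $(1,1)$ gives the oriented triangle, with eigenvalues $0,\pm\sqrt3$. The pair $(1,4)$ gives the circulant with first row $(0,u,\bar u)$, where $u=(\zeta+5\zeta^2)/\sqrt{21}$ and $\zeta=e^{2\pi\ii/3}$. Its eigenvalues are $\sqrt{3/7}$ times $-2$, $-1$ and $3$. So the uniqueness on three vertices stated in \cite[Fact~5 and Conjecture~1]{CGKST} does not hold.
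\end{example}

\subsection{Gains that are roots of unity}

We now extend the classification of Acuaviva et al. If the gains are algebraic integers then so are the eigenvalues, and this is all that the proof uses.

\begin{theorem}
\label{Thm:Integral}
Let $X$ be a unit gain graph whose eigenvalues are algebraic integers. Then $X$ has universal perfect state transfer if and only if it is switching equivalent to the oriented $K_2$ or the oriented $K_3$.
\end{theorem}
\begin{proof}
Both graphs have the property by Theorem~\ref{Thm:Circulant}. Conversely, suppose $X$ has it. The number $\beta$ is an integer combination of eigenvalues and $\beta^2$ is rational, so $\beta^2$ is an integer. Thus $v_p(c)\le0$ for every prime $p$.

Let $p$ divide $N$ and put $k=v_p(N)$. The map $z\mapsto z^{N/p}$ is not constant on $Z$, since $Z$ contains $1$ and generates $\mu_N$. As $X$ is connected, this map takes different values at the ends of some edge $yz$. Then $(y/z)_p$ has order $p^k$. Applying Lemma~\ref{Lem:Cyclo}(iii) to $v_p$ and $\bar v_p$ gives
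\[
0\ \ge\ \tfrac12v_p(c)\ \ge\ k-\frac1{p-1}-v_p(n).
\]
So $k\le v_p(n)$ for odd $p$, and $k\le v_2(n)+1$ for $p=2$. Hence $N$ divides $2n$. Since $N\geq n$, Lemma~\ref{Lem:Small} applies and $n\le3$.

All unit gains on $K_2$ are switching equivalent. If $n=3$, then $X$ is a triangle because it is regular. With $\Lambda=\{0,d_1,d_1+d_2\}$, the equation $\Tr H^2=6$ becomes
\[
\beta^2(d_1^2+d_1d_2+d_2^2)=9.
\]
This forces $d_1=d_2=1$ and $\beta^2=3$, which gives the spectrum of the oriented $K_3$.
\end{proof}

\begin{corollary}
A graph whose gains are roots of unity has universal perfect state transfer if and only if it is $K_2$ or a triangle with $\rho=\pm\ii$. In particular, the mixed graphs (gains $1,\pm\ii$) with this property are the edge, the arc, and the triangles with one or three arcs. \qed
\end{corollary}

\section{Unit gain graphs of arbitrary conductor}

The non-circulant Hermitian graphs in \cite{CGKST} show that the conductor is not bounded in terms of the order. To deal with this, we study a spectral pair one prime at a time. In this section, $Z$ always consists of roots of unity.

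\subsection{Removing a prime}

Call a prime $p$ \emph{removable} from the spectral pair $(\Lambda,Z)$ if $f(\omega_{p'})=0$ for every quotient $\omega$. In that case $z\mapsto z_{p'}$ is injective on $Z$, because $f(1)\neq0$, and its image forms a spectral pair with $\Lambda$.

Lemma~\ref{Lem:Remove} below is a spectral analogue of Tijdeman's dilation theorem for tilings \cite{Tij}. It is close in subject to recent work on Fuglede's conjecture in cyclic groups \cite{TZ,SW}, and we claim no priority for the two lemmas of this subsection.

Fix $x$ of order $p^j>1$. A \emph{cell} is a coset $C$ of $\mu_{p^{j-1}}$ in the group of roots of unity of $p$-power order. The sets $Z_C=\{z\in Z:z_p\in C\}$, some of which may be empty, divide $W(x)$ into blocks.

\begin{lemma}
\label{Lem:Split}
We have $W(x)=A+B$, where $A$ is supported on the blocks $(C,C)$ and $B$ on the blocks $(C,xC)$. If $p$ is odd, then
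\[
A^*B=AB^*=AB=BA=0.
\]
In this case $E=A^*A=AA^*$ is a block diagonal projection that commutes with $W(x)$, and
\[
A=W(x)E,\qquad B^*B=BB^*=I-E.
\]
\end{lemma}
\begin{proof}
Let $y\in Z_C$ and $z\in Z_{C'}$ with $C'\ne C,xC$, and put $\xi=y_p/z_p$. Neither $\xi$ nor $x\xi$ lies in $\mu_{p^{j-1}}$, so they have the same order. Lemma~\ref{Lem:Cyclo}(i) gives $W(x)_{y,z}=0$.

Now let $p$ be odd and write $W=W(x)$. Conjugation by $\diag\big(z_p^{\,p^{j-1}}\big)$ fixes $A$ and multiplies $B$ by $\varepsilon=x^{-p^{j-1}}$, which has order $p$. It therefore multiplies the three terms of
\[
I=W^*W=(A^*A+B^*B)+A^*B+B^*A
\]
by the distinct numbers $1,\varepsilon,\varepsilon^{-1}$. Hence $A^*B=0$ and $A^*A+B^*B=I$. In the same way, $WW^*=I$ gives $AB^*=0$ and $AA^*+BB^*=I$.

Since $x^2$ also has order $p^j$, the first paragraph shows that $W^2=W(x^2)$ has components only for the multipliers $1$ and $\varepsilon^2$. So $AB+BA=0$. Then $(AB)^*AB=-B^*A^*BA=0$, whence $AB=BA=0$. Thus $A$ commutes with $W$, and $A^*A=W^*A=AW^*=AA^*$. Finally, $E(I-E)=A^*AB^*B=0$.
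\end{proof}

Let $y\in Z_C$ and $z\in Z_{xC}$, and write $y/z=\xi\eta$ with $\xi=y_p/z_p$. Then $\xi$ has order $p^j$ and $x\xi\in\mu_{p^{j-1}}$. With $g$ as in Lemma~\ref{Lem:Cyclo},
\begin{equation}
\label{Eqn:B}
B_{y,z}=\frac{f(x\xi\eta)}n=\frac{p\,g(x\xi)}{n}.
\end{equation}
If $B=0$ for every $x\ne1$ of $p$-power order, then $p$ is removable. Indeed, given a quotient $\xi\eta$ with $\xi\neq1$, the choice $x=\xi^{-1}$ gives $f(\eta)=0$.

\begin{lemma}
\label{Lem:Remove}
Every odd prime that does not divide $n$ is removable.
\end{lemma}
\begin{proof}
By Equation~(\ref{Eqn:B}), every entry of $BB^*$ has positive valuation. If $BB^*\neq0$, then squaring it increases the least valuation of an entry. This is impossible for a projection, so $B=0$.
\end{proof}

\subsection{Prime power orders}

\begin{lemma}
\label{Lem:Fibres}
Let $X$ be a Hermitian graph on $n=p^r$ vertices with universal perfect state transfer, where $p$ is prime. Then $p$ divides $N$, and $\Lambda$ is a disjoint union of $n/p$ sets
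\[
\Gamma=\lambda_\Gamma+\tfrac Np\,J_\Gamma .
\]
Here the $\lambda_\Gamma$ are distinct integers, and each $J_\Gamma$ is a complete residue system modulo $p$ with mean $(p-1)/2$.
\end{lemma}
\begin{proof}
Write $N=p^kN'$ with $p\nmid N'$. We first show that the elements of $\Lambda$ are distinct modulo $p^k$. Remove the odd primes other than $p$, one at a time, using Lemma~\ref{Lem:Remove}. The matrix $Q$ of the resulting spectral pair has $|\det Q|^2=n^n$. Suppose two elements of $\Lambda$ agree modulo $p^k$. If $p=2$, their columns in $Q$ are equal, which is impossible. If $p$ is odd, every entry of the difference of these columns has positive $2$-adic valuation. Then $v_2(\det Q)>0$, which is impossible as $n$ is odd. This proves the claim, and shows that $k\ge1$.

Call the nonempty level sets of $z\mapsto z^{N/p}$ on $Z$ the \emph{slices}. There are at least two. Let $\omega$ be a quotient of elements of different slices. Then $\omega_p$ has order $p^k$, so $\Phi_{p^k}(t)$ divides $f(\omega_{p'}t)$. Hence
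\[
\big(t^{p^{k-1}}-1\big)\sum_{\lambda\in\Lambda}\omega_{p'}^\lambda t^\lambda\equiv0\pmod{t^{p^k}-1}.
\]
Compare coefficients, using the claim. For each $\lambda\in\Lambda$ there is a unique $\lambda^+\in\Lambda$ with $\lambda^+\equiv\lambda+p^{k-1}\pmod{p^k}$, and it satisfies $\omega_{p'}^{\lambda^+-\lambda}=1$.

These quotients $\omega$ generate $\mu_N$, because a quotient within a slice is a product of two of them. So $N'$ divides $\lambda^+-\lambda$. Each orbit $\Gamma$ of $\lambda\mapsto\lambda^+$ thus has $p$ elements, which agree modulo $N/p$ and are distinct modulo $N$. Different orbits lie in different classes modulo $N/p$. The mean of a complete residue system lies in $(p-1)/2+\ZZ$, so we can choose $\lambda_\Gamma$ in its class to make this mean $(p-1)/2$.
\end{proof}

\begin{theorem}
\label{Thm:Descent}
Let $X$ be a Hermitian graph on $p^r$ vertices with universal perfect state transfer, where $p$ is prime. If $r=1$, then $X$ is switching equivalent to a circulant. If $r\ge2$, then its vertices can be partitioned into $p$ sets of size $p^{r-1}$, each inducing a graph with universal perfect state transfer.
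\end{theorem}
\begin{proof}
If $r=1$, all elements of $\Lambda$ agree modulo $N/p$. Since $0\in\Lambda$ and $\gcd\Lambda=1$, we get $N=p$ and $Z=\mu_p$. By Equation~(\ref{Eqn:Entries}), $M$ is a circulant.

Let $r\ge2$ and put $\Lambda'=\{\lambda_\Gamma\}$. If $y$ and $z$ lie in the same slice and $\omega=y/z$, then $\omega^{N/p}=1$, so
\[
f(\omega)=p\sum_\Gamma\omega^{\lambda_\Gamma},\qquad
M_{y,z}=\frac pn\sum_\Gamma\Big(\lambda_\Gamma+\frac{N(p-1)}{2p}\Big)\omega^{\lambda_\Gamma}.
\]
By the first equation, the vectors $(z^{\lambda_\Gamma})_\Gamma$ for $z$ in a slice $Z'$ are orthogonal. Thus $|Z'|\le n/p$. There are at most $p$ slices, so there are exactly $p$, each of size $n/p$, and each $(\Lambda',Z')$ is a spectral pair. By the second equation, the principal submatrix of $M$ on $Z'$ is $M(\Lambda',Z')$ plus a scalar matrix. Now apply Lemma~\ref{Lem:Normal}.
\end{proof}

\begin{theorem}
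\label{Thm:PrimePower}
No unit gain graph whose order is a prime power $p^r\ge4$ has universal perfect state transfer.
\end{theorem}
\begin{proof}
Suppose there is one. Induced subgraphs of unit gain graphs are unit gain graphs. By Theorem~\ref{Thm:Descent}, we may assume that $n=p\ge5$, or that $n=p^2$ with $p\in\{2,3\}$. In the first case the graph is switching equivalent to a circulant, contrary to Theorem~\ref{Thm:Circulant}.

Let $n=p^2$ with $p\in\{2,3\}$, and put $k=v_p(N)$. For a complete residue system $J$ modulo $p$ and a root $\varepsilon$ of order $p$, define
\[
s(J)=\Big|\sum_{j\in J}j\varepsilon^j\Big|^2.
\]
If $p=2$, this is an odd square. If $p=3$, the gaps of $J$ satisfy $d_1\equiv d_2\not\equiv0\pmod3$, and $s(J)=3d_1d_2+(d_1-d_2)^2$. In both cases
\begin{equation}
\label{Eqn:s}
s(J)/p^{p-2}\ \text{ is an integer congruent to $1$ modulo $p$.}
\end{equation}

Let $Z_0$ be the slice containing $1$, and let $\omega$ be a quotient of $Z_0$. The $p$ numbers $\omega^{\lambda_\Gamma}$ have modulus one and sum zero. As $p\le3$, the ratio of any two of them has order $p$. Let $p^{h+1}$ be the order of $\omega_p$. Then all nonzero differences in $\Lambda'$ have valuation $h$, and $h\le k-2$ because $\omega^{N/p}=1$.

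So $\Lambda'$ is a translate of $p^hJ$ for a complete residue system $J$ containing $0$. For $j\in J$ we have $\omega^{p^hj}=\varepsilon^j$, where $\varepsilon=\omega_p^{p^h}$. The corresponding entry of $M(\Lambda',Z_0)$ is an entry of $M$, and it has squared modulus $p^{2h-2}s(J)\ne0$. This number must be $c$, so
\begin{equation}
\label{Eqn:Upper}
v_p(c)=2h+p-4\le2k+p-8.
\end{equation}

Next take $y\in Z\setminus Z_0$ and put $\varepsilon=y^{N/p}$. For $z\in Z_0$,
\[
M_{y,z}=\frac N{p^3}\sum_\Gamma(y/z)^{\lambda_\Gamma}\sum_{j\in J_\Gamma}j\varepsilon^j.
\]
The columns of $(z^{\lambda_\Gamma})_{z\in Z_0,\Gamma}$ are orthogonal, so
\[
\sum_{z\in Z_0}|M_{y,z}|^2=\frac{N^2}{p^5}\sum_\Gamma s(J_\Gamma).
\]
The right side is positive. Its sum has $p$ terms, so by (\ref{Eqn:s}) the right side has valuation at least $2k+p-6$. The left side is $c$ times an integer between $1$ and $p$, so by (\ref{Eqn:Upper}) it has valuation at most $2k+p-7$. This is a contradiction.
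\end{proof}

\subsection{Orders with a large prime factor}

We show that unit gains force a large prime factor of $n$ to be removable. We then show that it cannot be removed when $n$ is odd.

\begin{lemma}
\label{Lem:Large}
Let $X$ be a unit gain graph with universal perfect state transfer. If a prime $p\ge5$ divides $n$ and $n<p^2$, then $p$ is removable.
\end{lemma}
\begin{proof}
Let $x$ have order $p^j>1$. We show that $B=0$ in Lemma~\ref{Lem:Split}. Note that $v_p(n)=1$, so the entry in Equation~(\ref{Eqn:B}) satisfies
\[
v_p(|B_{y,z}|^2)=v_p(g(x\xi))+\bar v_p(g(x\xi))\ge0.
\]
Suppose equality holds. Then $v_p(g(\xi))=\bar v_p(g(\xi))=0$, and Lemma~\ref{Lem:Cyclo}(iii) gives
\[
v_p(|M_{y,z}|^2)=2j-2-\frac2{p-1}.
\]
This is finite and is not an integer, contrary to Lemma~\ref{Lem:c}. So every $|B_{y,z}|^2$ has positive valuation.

Let $\kappa(C)$ be the trace of the $(C,C)$-block of the projection $I-E$. It is an integer between $0$ and $|Z_C|$. Since $I-E=BB^*=B^*B$,
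\[
\kappa(C)=\sum_{y\in Z_C,\ z\in Z_{xC}}|B_{y,z}|^2=\kappa(xC).
\]
Hence $p$ divides $\kappa(C)$. If $\kappa(C)\neq0$, then each of the $p$ disjoint sets $Z_C,Z_{xC},\dots,Z_{x^{p-1}C}$ has at least $p$ elements, although $n<p^2$. Therefore $B=0$.
\end{proof}

The next lemma is a determinant condition of the kind familiar from the Bruck--Ryser--Chowla theorem.

\begin{lemma}
\label{Lem:Det}
Let $(\Lambda,Z)$ be a spectral pair of size $n$ with $Z\subseteq\mu_N$. If the prime $\ell$ does not divide $N$, then $n\,v_\ell(n)$ is even.
\end{lemma}
\begin{proof}
It suffices to show that $\overline{\det P}/\det P$ is a root of unity. Indeed, $|\det P|^2=n^n$ then gives $2v_\ell(\det P)=n\,v_\ell(n)$, and $v_\ell(\det P)$ is an integer because $\ell$ is unramified in $\QQ(\mu_N)$.

Let $p$ be a prime with $k=v_p(N)\ge1$. Given $x$ of order $p^j$, where $1\le j\le k$, and a cell $C\subset\mu_{p^k}$, we define a permutation of $\mu_{p^k}$, called a \emph{move of level $j$}. If $p$ is odd, it multiplies $C$ by $x$ and $xC$ by $x^{-1}$. If $p=2$, it multiplies $C\cup xC$ by $x$. It fixes all other elements.

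A move preserves the order of the ratio of any two elements. By Lemma~\ref{Lem:Cyclo}(i), applying it to the $p$-parts of the elements of $Z$ yields another spectral pair. Moves of level $j$ fix each coset of $\mu_{p^j}$ as a set, and can interchange any two cosets of $\mu_{p^{j-1}}$ inside it. Using the levels $k,k-1,\dots,1$ in turn, we can therefore write inversion on $\mu_{p^k}$ as a product of moves. Doing this for each $p$ transforms $P$ into $\overline P$. It remains to show that one move multiplies $\det P$ by a root of unity.

Since $W(x)P=P\diag(x^\lambda)$, replacing $z$ by $x^{\pm1}z$ replaces row $z$ of $P$ by row $z$ of $W(x)^{\pm1}P$. By Lemma~\ref{Lem:Split}, a move replaces $P$ by $(T\oplus I)P$, where $T$ is indexed by $Z_C\cup Z_{xC}$.

If $p=2$, then $x^2C=C$. So $T$ is a direct summand of $W(x)$ and has finite order. If $p$ is odd, write $A_C$ for the $(C,C)$-block of $A$ and $B_C$ for the $(C,xC)$-block of $B$. The relations in Lemma~\ref{Lem:Split} give
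\[
T=\begin{bmatrix}A_C&B_C\\B_C^*&A_{xC}^*\end{bmatrix},\qquad
T^2=\begin{bmatrix}A_C^2+B_CB_C^*&0\\0&(A_{xC}^*)^2+B_C^*B_C\end{bmatrix}.
\]
The two blocks of $T^2$ are diagonal blocks of the block diagonal matrices $W(x)^{\pm2}E+(I-E)$, which have finite order. So in both cases $\det T$ is a root of unity.
\end{proof}

\begin{theorem}
\label{Thm:LargePrime}
Let $n=m\ell$, where $\ell\ge5$ is a prime, $m<\ell$, and $m$ is odd or a power of two. Then no unit gain graph on $n$ vertices has universal perfect state transfer.
\end{theorem}
\begin{proof}
Suppose there is one. By Lemma~\ref{Lem:Large} we can remove $\ell$. This gives a spectral pair of size $n$ whose roots of unity have orders prime to $\ell$. If $m$ is odd, then $n\,v_\ell(n)=n$ is odd, contrary to Lemma~\ref{Lem:Det}.

If $m$ is a power of two, Lemma~\ref{Lem:Remove} removes all remaining odd primes, leaving $Z\subseteq\mu_{2^k}$ for some $k$. We finish with an argument of {\L}aba \cite{Laba}. Suppose the quotients of $Z$ have $d$ different orders. In the binary tree of cosets of subgroups of $\mu_{2^k}$, the set $Z$ branches on only $d$ levels, so $n\le2^d$. The $d$ corresponding cyclotomic polynomials divide $f$, so $2^d$ divides $f(1)=n$. Hence $n=2^d$, although $\ell$ divides $n$.
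\end{proof}

\begin{remark}
\
\begin{itemize}
\item Theorem~\ref{Thm:LargePrime} covers every odd $n>3$ with a prime factor larger than $\sqrt n$. By Mertens' theorem, these make up a proportion $\log2$ of the odd integers. Together with Theorem~\ref{Thm:PrimePower}, it excludes all odd orders from $5$ to $43$.
\item A recent preprint of Song and Wang \cite{SW} shows that every spectral subset of $\ZZ_{p^aq^b}$ tiles that group, so that its size divides $p^aq^b$. Using this in the last paragraph of the proof extends Theorem~\ref{Thm:LargePrime} to every $m<\ell$ with at most one odd prime divisor. None of the theorems above depends on it.
\item We have not excluded arbitrary gains for every order, and the first orders not covered are $6$, $12$ and $18$. Any example on more than three vertices must have conductor different from $n$ and $2n$, and an eigenvalue that is not an algebraic integer.
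\end{itemize}
\end{remark}

\end{document}
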